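\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{corr}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newcommand{\cA}{{\cal A}}
\newcommand{\cC}{{\cal C}}
\newcommand{\caD}{{\cal D}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\FP}{\operatorname{FPdim}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}
\title{Square-free modular categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We call a modular category {\em square-free} if its global dimension, which need not be rational, divides a square-free integer. We prove that a square-free modular category with integral central charge is a Deligne product of a pointed category and of categories with the Evans--Gannon near-group modular data, attached to pairs of cyclic groups of orders $a$ and $a+4$.

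Using full centres we then describe, up to equivalence, the square-free modular categories which become monoidal centres after multiplication by a pointed category. All of them come from near-group categories.
\end{abstract}
\tableofcontents

\section{Introduction}

Groups of square-free order are among the first finite groups one can classify. For modular categories the corresponding problem has an uninteresting answer as long as dimensions of objects are positive integers, since such categories are pointed. In general, however, the global dimension is only an algebraic integer, and the natural condition is that it divides a square-free integer. This allows arbitrarily large units, arbitrarily many primes and arbitrarily large rank, and it holds for infinitely many exotic modular categories.

In Rational Conformal Field Theory the bulk fields form the full centre of an algebra of boundary fields \cite{da,kr}, so two chiral theories can be glued into a full theory only if the product of their modular categories is a monoidal centre. The simplest chiral theories come from lattices and have pointed modular categories. One would like to know what can be glued to them. A necessary condition is that the central charge is an integer. Unexpected examples come from the near-group categories of Izumi \cite{iz}. Evans and Gannon \cite{eg} observed that the modular data of their centres are assembled from two abelian groups of orders $a$ and $a+4$ (see \cite{gi} for generalisations). Radchenko and Wheeler \cite{rw} recently constructed such categories for every $a$, and their centres were studied in \cite{grw,swy}.

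In this paper we show that in the square-free case these examples are forced. We prove that a square-free modular category with integral central charge is a product of a pointed category and of categories with Evans--Gannon modular data (theorem \ref{main}). Nothing is assumed about fusion rules, rank or unitarity. We first bound the denominators of the local factors of the $S$-matrix (section \ref{loc}) and use this to describe their blocks (section \ref{bl}). After removing pointed factors (section \ref{pt}) we compute the dimensions of all simple objects, which is where the number $4$ appears (section \ref{un}), and factorise the category (section \ref{fa}). We then show that if the category can be glued to a pointed one, its factors come from actual near-group categories (section \ref{fc}). We finish with examples, showing that every admissible $a$ occurs (section \ref{ex}). Theorem \ref{main} identifies the non-pointed factors only through their modular data, and we do not treat non-integral central charges.

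The closest earlier results concern rational global dimension with few prime factors: a prime in \cite{msy} and twice a prime in \cite{yu}. Classification of modular data through representations of $SL_2(\bZ)$ was carried out for transitive Galois action in \cite{nwz} and for small rank in \cite{nrw}. Galois conjugates of the dimension character are the main tool of \cite{sc}. Section \ref{bl} is modelled on Brauer's theory of groups whose order contains a prime to the first power \cite{br}.

For fusion and modular categories see \cite{egno,tu}. All categories are over $\bC$, and ``modular'' includes a choice of ribbon structure. We write $1$ for the unit object. The {\em support} of a vector is the set of indices of its non-zero coordinates.

\section{Modular data}\label{md}

Let $\cC$ be a modular category of global dimension $D$. Let $V$ be its complexified Grothendieck ring, with the orthonormal basis $e_X$ of simple objects. Denote by $d_X$ the dimensions, by $\theta$ the diagonal matrix of twists and by $s=S/\sqrt D$ the normalised $S$-matrix, which is symmetric and unitary. The numbers $s_{1U}$ are real and non-zero. The characters of the Grothendieck ring are $\chi_U(X)=s_{XU}/s_{1U}$. They take algebraic integer values, and
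\begin{equation}\label{cod}
s_{1U}^{-2}=\sum_X|\chi_U(X)|^2 .
\end{equation}
Thus $1/s_{1U}$ and $\sqrt D\,s_{XU}$ are algebraic integers. One of the characters is $\FP$, and always $|\chi_U(X)|\leq\FP(X)$. Hence
\begin{equation}\label{min}
|s_{1U}|\ \mbox{is minimal}\quad\Longleftrightarrow\quad|\chi_U(X)|=\FP(X)\ \mbox{for all simple } X.
\end{equation}

The {\em central charge} $c\in\bQ/8\bZ$ is defined by $\xi=e^{\pi ic/4}=\sum_Xd_X^2\theta_X/\sqrt D$. Let $t$ be $\theta$ divided by a cube root of $\xi$. Then
$\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)\mapsto s$, $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\mapsto t$
defines a representation $\rho$ of $SL_2(\bZ)$. When $c$ is integral we choose the cube root $\xi^3$, so that $t_{11}^8=1$.

Recall from \cite[Theorem II]{dln}, which builds on \cite{cg,ba,ns}, that $\rho$ factors through $SL_2(\bZ/n)$, where $n$ is the order of $t$, and has entries in $\bQ(\zeta_n)$. Moreover, for $j\in(\bZ/n)^*$ the matrix $h_j=\rho(\mathrm{diag}(j,j^{-1}))$ is a signed permutation matrix, and the automorphism $\sigma_j:\zeta_n\mapsto\zeta_n^j$ satisfies $\sigma_j(s)=h_js$.

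Write $SL_2(\bZ/n)=\prod_pG_p$ with $G_p=SL_2(\bZ/n_p)$, where $n_p$ is the $p$-part of $n$. Accordingly $s=\prod s_p$ and $t=\prod t_p$. Put $s_{p'}=s\,s_p^{-1}$. On generators one checks that $\sigma_j$ corresponds under $\rho$ to conjugation by $\mathrm{diag}(j,1)$, and transposition corresponds to exchanging the diagonal entries. Both operations preserve the factors $G_p$. So $s_p$ is a symmetric unitary matrix over $\bQ(\zeta_{n_p})$, and for $j\in(\bZ/n_p)^*$
\begin{equation}\label{gal}
\sigma_j(s_p)=h_js_p=s_ph_j^{-1},\qquad h_jt_ph_j^{-1}=t_p^{j^2},
\end{equation}
\begin{equation}\label{rel}
s_pt_p^js_p=t_p^{-1/j}h_j^{-1}s_pt_p^{-1/j}.
\end{equation}
The signed permutation $z_p=s_p^2$ commutes with the image of $\rho$.

Let $q:\bZ/a\to\bC^*$ be a non-degenerate quadratic form, with $a$ odd. Put $\langle x,y\rangle=q(x+y)/q(x)q(y)$ and $\tau(q)=\sum_xq(x)$. The {\em Weil representation} $\omega_q$ of $SL_2(\bZ/a)$ is given on the two generators by
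$$\delta_x\mapsto\tau(q)^{-1}\sum_y\langle x,y\rangle^{-1}\delta_y,\qquad\delta_x\mapsto q(x)\delta_x .$$
It is the tensor product of the Weil representations of the primary parts of $q$, and $\mathrm{diag}(j,j^{-1})$ sends $\delta_x$ to $\pm\delta_{x/j}$. We write $\omega_q^+$ and $\omega_q^-$ for its even and odd parts.

Let $a$ be odd and $b=a+4$. Let $q,q'$ be non-degenerate quadratic forms on $\bZ/a$ and $\bZ/b$ with $\tau(q)/\sqrt a=-\tau(q')/\sqrt b$. Put $\alpha=a^{-1/2}$ and $\beta=b^{-1/2}$. Following \cite[\S4.4]{eg}, with the pointed factor omitted, define {\em near-group data of degree $a$}. The labels are $1$, $Y$, $X_x=X_{-x}$ for $0\neq x\in\bZ/a$, and $W_y=W_{-y}$ for $0\neq y\in\bZ/b$. The twists are $1,1,q(x),q'(y)$, and
\begin{equation}\label{ng}
s=\begin{pmatrix}
\frac{\alpha-\beta}2&\frac{\alpha+\beta}2&\alpha&\beta\\[2pt]
\frac{\alpha+\beta}2&\frac{\alpha-\beta}2&\alpha&-\beta\\[2pt]
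\alpha&\alpha&2\alpha\,\mathrm{Re}\langle x,x'\rangle&0\\[2pt]
\beta&-\beta&0&-2\beta\,\mathrm{Re}\langle y,y'\rangle
\end{pmatrix}.
\end{equation}
The rank is $a+3$. In terms of the unit $u_a=(a+2+\sqrt{ab})/2$ the dimensions are $1,\ u_a,\ u_a+1,\ u_a-1$, and the global dimension is $ab\,u_a$.

We call $\cC$ {\em square-free} if $D$ divides a square-free positive integer in the ring of algebraic integers.

\begin{theo}\label{main}
Let $\cC$ be a square-free modular category with integral central charge. Then
$$\cC\simeq\cP\boxtimes\cC_1\boxtimes\dots\boxtimes\cC_k,\qquad k\geq0,$$
where $\cP$ is pointed and a Galois conjugate of each $\cC_i$ has near-group data of some degree $a_i$. The integer $\dim\cP\cdot\prod_ia_i(a_i+4)$ is square-free.
\end{theo}

The proof takes sections \ref{loc}--\ref{fa}. We will use the following results of M\"uger \cite{mu}. A fusion subcategory $\caD\subset\cC$ and its centraliser $\caD'$ satisfy $\dim\caD\cdot\dim\caD'=D$, and if $\caD$ is modular then $\cC\simeq\caD\boxtimes\caD'$.

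\section{Local factors}\label{loc}

The next statement holds for any modular category. Its proof refines the congruence for traces of rotations which underlies the Cauchy theorems of \cite{ksz,bnrw}. For a related use of reduction of $\rho$ at a prime see \cite[Lemma 4.1]{msy}.

\begin{lem}\label{int}
For a prime $\ell$ the matrices $\rho(g)$, $g\in\prod_{p\neq\ell}G_p$, are integral at every prime above $\ell$.
\end{lem}
\begin{proof}
Let $O$ be the local ring of $\bQ(\zeta_n)$ at a prime above $\ell$, with uniformiser $\varpi$. Put $n'=n/n_\ell$ and $t'=\prod_{p\neq\ell}t_p$. The group of matrices in question is generated by $t'$ and $st's^{-1}$. The columns of $s$ are the eigenvectors of the fusion matrices, so $st's^{-1}$ is multiplication by an element $\Theta\in V$. This element has coordinates in $\bQ(\zeta_n)$ and satisfies $\Theta^{n'}=e_1$. We need to show that its coordinates lie in $O$.

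Regard $V$ as the Reshetikhin--Turaev space of the torus \cite{tu}, with $e_X$ the core of the solid torus coloured by $X$. An essential oriented simple closed curve $\gamma$ on the torus, with the surface framing and coloured by $A\in V$, defines an operator $O_\gamma(A)$. It is linear in $A$, and $\rho(g)O_\gamma(A)\rho(g)^{-1}=O_{g\gamma}(A)$. For the longitude $\lambda$ it is multiplication by $A$. The Dehn twists about the meridian $\mu$ and about $\lambda$ act as $t$ and $sts^{-1}$. We orient $\mu$ so that the first of them sends $\lambda$ to $\lambda+\mu$.

By conjugation, $O_\gamma(\Theta)$ is the prime-to-$\ell$ part of the action of the Dehn twist about $\gamma$. So it depends only on the class of $\gamma$ modulo $n'$. Let $N>1$ be a power of the order of $O/\varpi$ with $N\equiv1\bmod n'$, and put $\Psi(A)=O_{N\lambda+\mu}(A)e_1$. Then
$$\Psi(\Theta)=O_{\lambda+\mu}(\Theta)e_1=t\,O_\lambda(\Theta)\,t^{-1}e_1=\theta\Theta .$$

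The curve $N\lambda+\mu$ is the closure of the framed braid $R$ on $N$ strands whose $N$-th power is the full twist. So, as in \cite{rj}, the coefficient of $e_W$ in $\Psi(e_X)$ is the trace of $R$ on $\Hom(W,X^{\otimes N})$. The eigenvalues of $R$ there are $N$-th roots of $\theta_W$. In characteristic $\ell$ all of them reduce to $\theta_W$, because $\theta_W^N\equiv\theta_W$. Therefore $\Psi(e_X)\equiv\theta(e_X^N)\bmod\varpi$. The $N$-th power map is linear modulo $\varpi$, so $\Psi(A)\equiv\theta(A^N)$ for every $A$ with coordinates in $O$.

If $\Theta$ is not integral, choose $i>0$ such that $A=\varpi^i\Theta$ is integral and non-zero modulo $\varpi$. Since $\Theta^N=\Theta$, we get $\theta A=\Psi(A)\equiv\varpi^{i(N-1)}\theta A\equiv0$, a contradiction.
\end{proof}

For a non-zero cyclotomic integer the mean of the squared absolute values of its conjugates is at least $1$, with equality only for roots of unity. Hence a vector of cyclotomic integers whose squared length is an integer $k$ has at most $k$ non-zero coordinates. If it has exactly $k$, they are roots of unity.

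\begin{corr}\label{col}
If $\cC$ is square-free, the entries of $\sqrt p\,s_p$ are algebraic integers. Each column of $\sqrt p\,s_p$ has at most $p$ non-zero entries, and if it has $p$ they are roots of unity.
\end{corr}
\begin{proof}
By lemma \ref{int}, $s_p$ is integral away from $p$. At primes above $p$ both factors of $\sqrt p\,s_p=(\sqrt p\,s)s_{p'}^{-1}$ are integral.
\end{proof}

\section{Blocks}\label{bl}

From here to the end of section \ref{fa} the category $\cC$ is square-free with integral central charge. In this section $p$ is an odd prime dividing $n$. Call a simple object $X$ {\em $p$-regular} if $t_pe_X=e_X$, and {\em $p$-singular} otherwise. By our choice of $t$ the unit is $p$-regular.

\begin{lem}\label{lev}
Every simple object lies in the support of $s_pe_X$ for some $p$-regular $X$. Moreover $n_p=p$.
\end{lem}
\begin{proof}
The vector $se_1=s_p(s_{p'}e_1)$ has full support, and $s_{p'}e_1$ is fixed by $t_p$. This gives the first claim.

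Suppose that the eigenvalue of $t_p$ at $W$ has order $p^k$ with $k\geq2$. By (\ref{gal}) the orbit of $W$ under the $h_j$ has at least $p^{k-1}(p-1)/2\geq p$ elements, and the support of any column of $s_p$ is a union of orbits. So for some $p$-regular $X$ the support of $s_pe_X$ is exactly the orbit of $W$. For $W'$ in this orbit $s_pe_{W'}$ has a non-zero entry at $X$, so by corollary \ref{col} it vanishes on the orbit. Hence $s_pt_ps_pe_X$ vanishes on the orbit. But by (\ref{rel}) this vector is $t_p^{-1}s_pe_X$, a contradiction.
\end{proof}

Let $\zeta=e^{2\pi i/p}$, let $\eta_p$ be the Legendre symbol and $g_p=\sum_j\eta_p(j)\zeta^j$, so that $g_p^2=\eta_p(-1)p$. The symmetric matrix $M=g_ps_p$ has entries in $\bZ[\zeta]$, and $M^2=\pm pz_p$. Fix a prime $\mathfrak p$ of $\bQ(\zeta_n)$ above $p$.

\begin{lem}\label{prop}
Suppose that an integer combination of distinct columns of $M$ vanishes modulo $\mathfrak p$. If one of these columns is non-zero modulo $\mathfrak p$ and has coefficient $\pm1$, then modulo $\mathfrak p$ it is a multiple of another one of them.
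\end{lem}
\begin{proof}
By symmetry we can work with rows. The row $U$ of $M$ is $g_ps_{1U}\,\chi_U\,s_{p'}^{-1}$. Here $g_ps_{1U}$ is integral at $\mathfrak p$, and $s_{p'}$ is invertible modulo $\mathfrak p$ by lemma \ref{int}. The reductions of the $\chi_U$ are homomorphisms from a ring to a field, and distinct homomorphisms are linearly independent.
\end{proof}

For $x\in\bF_p$ let $P_x$ be the projection onto the $\zeta^x$-eigenspace of $t_p$, and let $V_0=P_0V$. Put
$$K_p=P_0s_pP_0,\qquad B_{p,x}=P_xMP_0\quad(x\neq0).$$
For $\varepsilon=\pm1$ let $\omega^\pm_{p,\varepsilon}$ be the two parts of the Weil representation of the form $\zeta^{jx^2}$ with $\eta_p(j)=\varepsilon$. They have dimensions $(p\pm1)/2$, and $z_p$ acts on them by $\pm\eta_p(-1)$. By the character table of $SL_2(\bF_p)$, they are its only non-trivial irreducible representations in which $t_p$ has no eigenvalue $\zeta^x$ with $\eta_p(x)=-\varepsilon$.

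\begin{prop}\label{blocks}
On $V_0$ the operator $h_j$ is the identity if $j$ is a square, and is an involution $r_p$ otherwise. The vectors in $V_0$ fixed by $r_p$ are fixed by $G_p$. The matrices $B_{p,x}$ have entries in $\bZ$. The simple objects are partitioned into blocks, each spanning a representation of $G_p$, of the following three types.
\begin{itemize}
\item[(T)] One $p$-regular object, fixed by $G_p$.
\item[(E)] Two $p$-regular objects exchanged by $r_p$, and one object of eigenvalue $\zeta^x$ for each $x$ with $\eta_p(x)=\varepsilon$. The representation is $1\oplus\omega^+_{p,\varepsilon}$.
\item[(P)] One $p$-regular object $X$ with $r_pe_X=-e_X$, and two objects of eigenvalue $\zeta^x$, exchanged by $z_p$, for each $x$ with $\eta_p(x)=\varepsilon$. The representation is $\omega^+_{p,\varepsilon}\oplus\omega^-_{p,\varepsilon}$.
\end{itemize}
The sign $\varepsilon$ depends on the block. In types (E) and (P), let $X$ be $p$-regular and $\eta_p(x)=\varepsilon$. Then $B_{p,x}e_X$ is a signed sum of the objects of eigenvalue $\zeta^x$ in the block, and the vector $v=e_X-r_pe_X$ satisfies $K_pv=\varepsilon g_p^{-1}v$ and $|B_{p,x}v|^2=2|v|^2$.
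\end{prop}
\begin{proof}
We omit the index $p$ from $K,B,r,g,\eta$. Let $L$ be the projection of $V_0$ onto the vectors fixed by all $h_j$. Substituting $P_x=\frac1p\sum_j\zeta^{-jx}t_p^j$ and using (\ref{rel}), we get on $V_0$, for every $x\in\bF_p$,
\begin{equation}\label{hecke}
p\,P_0s_p^*P_xs_pP_0=1+J_x,\qquad J_x=\Bigl(\sum_{j\neq0}\zeta^{jx}h_j^{-1}\Bigr)K .
\end{equation}
The operator $K$ commutes with $L$. For $x=0$ the formula gives $pK^*K=1$ on the kernel of $L$, and $(pK+1)(K-1)=0$ on the image of $L$, where $K^*=K$. The eigenvalues of $gK$ are algebraic integers and $g/p$ is not. So $K=1$ on the image of $L$, which is therefore fixed by $G_p$.

Let $x\neq0$. The bracket in (\ref{hecke}) acts by $-1$ on the image of $L$, and by Gauss sums of absolute value $\sqrt p$ on its kernel. Hence $J_x$ is unitary. Also $J_x=B_x^*B_x-1$ is self-adjoint with entries in $\bZ[\zeta]$. So it is a monomial matrix whose non-zero entries are roots of unity. By (\ref{gal}) we have $\sigma_j(J_x)=h_j^2J_x$. Since $\sigma_j$ multiplies each non-zero entry by a $p$-th root of unity, while $h_j^2$ is a signed permutation, it follows that $h_j^2=1$ on $V_0$ and that $J_x$ is rational.

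Thus $L=(1+r)/2$, and $J=J_1$ is a signed permutation with $J^2=1$, commuting with $r$. Moreover
\begin{equation}\label{J}
JL=-L,\qquad gK(1-L)=J(1-L),\qquad B_x^*B_x=(1+\eta(x)J)(1-L).
\end{equation}
Since $B_xL=0$, we have $\sigma_j(B_x)=\eta(j)B_xh_j^{-1}=B_x$. So $B_x$ has entries in $\bZ$.

Let $X$ be $p$-regular. If $re_X=e_X$ we have type (T).

Suppose that $r$ moves $X$. The signed permutation $J$ changes the sign of $e_X+re_X$, so $Je_X$ is $-e_X$ or $-re_X$. In both cases $v=e_X-re_X$ is an eigenvector of $J$. Let $\varepsilon$ be its eigenvalue. By (\ref{J}), $B_xe_X$ is a signed basis vector if $\eta(x)=\varepsilon$, and is zero otherwise. By the Bruhat decomposition the representation generated by $v$ is spanned by $v$ and the $B_xv$. It has dimension $(p+1)/2$ and no invariant vectors, so it is $\omega^+_{p,\varepsilon}$. This is type (E).

Now suppose that $re_X=-e_X$. Assume first that $Je_X=\pm e_{X'}$ with $X'\neq X$, and put $v=e_X+Je_X$. By (\ref{J}), $Mv=v+2\sum_{\eta(x)=1}B_xe_X$, where $B_xe_X=B_xJe_X=\pm e_{W_x}$ for some object $W_x$. At the places $(X,X')$ the columns $X$, $X'$ and $W_x$ of $M$ have entries $(0,\pm1)$, $(\pm1,0)$ and $(\pm1,\pm1)$. So the relation $M(Mv)\equiv0\bmod\mathfrak p$ contradicts lemma \ref{prop}.

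Therefore $Je_X=\varepsilon e_X$, and $Me_X=\varepsilon e_X+\sum_{\eta(x)=\varepsilon}B_xe_X$, where each $B_xe_X$ has squared length $2$. So the support $\mathcal B$ of $Me_X$ has $p$ elements, with entries $\pm1$. As above, $e_X$ generates $\omega^+_{p,\varepsilon}$. Apply lemma \ref{prop} to $M(Me_X)\equiv0$. The column of some $p$-singular $W\in\mathcal B$ is non-zero at all points of $\mathcal B$, so by corollary \ref{col} it vanishes elsewhere. The span of $\mathcal B$ is stable under $t_p$ and the $h_j$, and is spanned by $\omega^+_{p,\varepsilon}$ and the vectors $h_je_W$. Hence it is stable under $s_p$. By its $t_p$-spectrum, the complement of $\omega^+_{p,\varepsilon}$ in it is $\omega^-_{p,\varepsilon}$. As $z_p$ has opposite signs on the two summands, it exchanges the two objects of each non-trivial eigenvalue. This is type (P).

By lemma \ref{lev} these blocks contain all simple objects.
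\end{proof}

\section{Pointed factors}\label{pt}

\begin{prop}\label{point}
Suppose that $\cC$ has no non-trivial pointed modular subcategory. Then $G_2$ acts by scalars, and for every odd prime $p$ dividing $n$ the block of the unit has type (E).
\end{prop}
\begin{proof}
For any prime $p$ the vector $se_1=s_{p'}(s_pe_1)$ has full support, and $s_{p'}$ commutes with $t_p$. So every eigenvalue of $t_p$ occurs in $s_pe_1$. For odd $p$ dividing $n$ this excludes type (T).

Suppose that the block of the unit has type (P), and let $W$ be an object of eigenvalue $\zeta^x\neq1$ in it. Then $P_0Me_W=\pm e_1$ and $P_0Me_1=\pm e_1$. Applying $s_{p'}$ we get $\chi_U(W)=\pm1$ for every $p$-regular $U$.

On the other hand $se_1=s_py$, where $y=s_{p'}e_1$ lies in $V_0$ and satisfies $r_py=-y$. On each block $y$ is a multiple of $e_X-r_pe_X$. By proposition \ref{blocks}, the coordinates of $s_py$ at the singular objects of a block are at least as large in absolute value as those at its regular objects. So the minimum of $|s_{1U}|$ is attained at a $p$-regular $U$, and (\ref{min}) gives $\FP(W)=1$.

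Thus $W$ is invertible. The order of the group of invertible objects divides $D$, so it is square-free. The twist of $W$ has order divisible by $p$. Hence the $p$-part of $W$ generates a pointed modular subcategory of dimension $p$, contrary to the assumption.

Finally suppose that $t_2$ is not scalar, and put $v=s_2e_1$. By corollary \ref{col}, $v$ has two non-zero coordinates, both of absolute value $2^{-1/2}$, and they belong to different eigenvalues of $t_2$. Let $F$ be the corresponding coordinate plane. It is spanned by $v$ and $t_2v$. By (\ref{rel}), $s_2t_2v$ is a multiple of $t_2^{-1}v$, so it lies in $F$ and has two non-zero coordinates. The vector $s_2v=z_2e_1$ is a signed basis vector. If it were outside $F$, then $s_2$ would send a basis vector in $F$, which is a combination of $v$ and $t_2v$ with non-zero coefficients, to a vector with three non-zero coordinates. This is impossible, so $F$ is a representation of $G_2$.

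It follows that $F$ is spanned by $e_1$ and some $e_X$, and that all entries of $s_2$ on $F$ have absolute value $2^{-1/2}$. For a simple $U$ let $U'\in\{1,X\}$ have the same eigenvalue of $t_2$ as $U$. Then
$$\chi_U(X)=\frac{(s_{2'})_{UU'}(s_2)_{U'X}}{(s_{2'})_{UU'}(s_2)_{U'1}}=\frac{(s_2)_{U'X}}{(s_2)_{U'1}} .$$
By unitarity these are two opposite numbers of absolute value $1$, and one of them is the real number $d_X$. So $X$ is invertible of order $2$ with $\chi_X(X)=-d_X$. It generates a pointed modular subcategory, again a contradiction.
\end{proof}

A pointed modular category has integral central charge. So after splitting off pointed factors it is enough to prove theorem \ref{main} for $\cC$ as in proposition \ref{point}. We make this assumption in the next two sections.

\section{Conjugates of the unit}\label{un}

Let $P$ be the set of odd primes dividing $n$. Then $s=\kappa\prod_{p\in P}s_p$ for a root of unity $\kappa$, and $\theta=\prod_{p\in P}t_p$. Let $\varepsilon_p$ be the sign of the $p$-block of the unit.

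Let $E=(\bZ/2)^P$, with generators $r_p$. It acts by signed permutations on the objects with trivial twist. We identify a square-free product $m$ of primes from $P$ with the character of $E$ such that $m(r_p)=-1$ exactly when $p\mid m$. Decompose
$$e_1=\sum_{m\in\Sigma}v_m$$
into its non-zero isotypic components. Since the action is monomial, $\Sigma$ is an affine subspace of the space of characters, and $|v_m|^2=1/|\Sigma|$. Every $r_p$ moves the unit, so each $p\in P$ divides exactly half of the elements of $\Sigma$.

Put $\gamma_m=\prod_{p\mid m}\varepsilon_pg_p^{-1}$. The identity $s^2e_1=e_1$ gives $\kappa^2\prod_{p\mid m}\eta_p(-1)=1$ for $m\in\Sigma$, that is
\begin{equation}\label{real}
\kappa\gamma_m=\pm m^{-1/2}.
\end{equation}

For $Q\subset P$ let $\Sigma_Q$ be the set of $m\in\Sigma$ divisible by all primes of $Q$. Let $E_Q\subset E$ be generated by the $r_p$ with $p\notin Q$, and let $Z_Q=(\bZ/2)^Q$ act through the $z_p$ with $p\in Q$. For a family $x=(x_p)_{p\in Q}$ with $x_p\in\bF_p^*$ let $V_x$ be the subspace on which $t_p=e^{2\pi ix_p/p}$ for $p\in Q$ and $t_p=1$ for $p\in P\setminus Q$. Call $x$ {\em admissible} if $\Sigma_Q\neq\emptyset$ and $\eta_p(x_p)=\varepsilon_p$ for all $p\in Q$. Put
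$$w_x=\Bigl(\prod_{p\in Q}B_{p,x_p}\Bigr)e_1 .$$

\begin{lem}\label{orb}
If $x$ is not admissible then $V_x=0$. If $x$ is admissible, the following hold.
\begin{enumerate}
\item The support of $w_x$ is a single $Z_Q$-orbit with $2^{|Q|}|\Sigma_Q|/|\Sigma|$ elements, and the non-zero coordinates of $w_x$ are $\pm1$.
\item The supports of the vectors $ew_x$, $e\in E_Q$, cover the simple objects of $V_x$. The supports of $w_x$ and $ew_x$ are disjoint unless $m(e)$ is constant on $\Sigma_Q$.
\item For $X$ in the support of $ew_x$,
$$s_{1X}=\pm\frac1{|\Sigma_Q|}\sum_{m\in\Sigma_Q}m(e)\,\kappa\gamma_m .$$
\end{enumerate}
\end{lem}
\begin{proof}
Put $w_{x,m}=(\prod_{p\in Q}B_{p,x_p})v_m$. By proposition \ref{blocks} this vector has squared length $2^{|Q|}/|\Sigma|$ if $x$ is admissible and $m\in\Sigma_Q$, and it is zero otherwise. The component of $se_1$ in $V_x$ is
\begin{equation}\label{comp}
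\kappa\prod_{p\in Q}g_p^{-1}\prod_{p\in P\setminus Q}K_p\;w_x=\pm\sum_{m\in\Sigma_Q}\kappa\gamma_m\,w_{x,m}.
\end{equation}
It has full support in $V_x$. This proves the first claim.

Let $x$ be admissible. Each $B_{p,x_p}$ sends a basis vector to a vector supported on one $z_p$-orbit, and it commutes with all $z_{p'}$. By induction $w_x$ is supported on one $Z_Q$-orbit. It is an eigenvector of $Z_Q$, since $z_pB_{p,x_p}=\eta_p(-1)B_{p,x_p}$. So its coordinates on this orbit are $\pm\nu$ for a positive integer $\nu$. As $|w_x|^2=2^{|Q|}|\Sigma_Q|/|\Sigma|$, the number $\nu$ is a power of $2$.

The matrices $K_p$ are integral above $2$ by lemma \ref{int}. So the left side of (\ref{comp}) shows that $s_{1X}/\nu$ is integral above $2$ for all $X$ in $V_x$. Since $1/s_{1X}$ is an algebraic integer, $\nu=1$. This proves (1).

The $w_{x,m}$ are the isotypic components of $w_x$ under $E_Q$, so the covering in (2) follows from (\ref{comp}). For $e\in E_Q$ the vectors $w_x$ and $ew_x$ are eigenvectors of $Z_Q$ with the same character, each supported on one orbit. So either their supports are disjoint, or $ew_x=\pm w_x$. The latter means that $m(e)$ is constant on $\Sigma_Q$, and such $e$ form a subgroup of index $|\Sigma_Q|$. This proves (2). It also shows that the restriction of $w_{x,m}=|E_Q|^{-1}\sum_em(e)\,ew_x$ to the support of $ew_x$ is $m(e)\,ew_x/|\Sigma_Q|$. Now (3) follows from (\ref{comp}).
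\end{proof}

\begin{lem}\label{four}
If $\Sigma_Q=\{dA,dB\}$ with $A\neq B$ coprime, then $|A-B|=4$.
\end{lem}
\begin{proof}
By lemma \ref{orb} and (\ref{real}), some $X$ has $s_{1X}=\pm(A^{-1/2}\pm B^{-1/2})/2\sqrt d$. The number $dAB$ is odd and square-free. So $s_{1X}^{-2}$ is a quadratic integer, whose trace and norm are
$$\frac{8dAB(A+B)}{(A-B)^2}\qquad\mbox{and}\qquad\frac{16\,d^2A^2B^2}{(A-B)^2}.$$
An odd prime dividing $A-B$ does not divide $AB(A+B)$. By the trace, its square would divide $d$, which is impossible. So $|A-B|$ is a power of $2$. The matrix $s=\kappa\prod_{p\in P}s_p$ is integral above $2$, so $s_{1X}^{-2}$ is a unit there and its norm is odd. Hence $|A-B|=4$.
\end{proof}

\begin{prop}\label{sigma}
There are pairwise coprime odd square-free numbers $a_1,b_1,\dots,a_k,b_k$ with $b_i=a_i+4$ such that $\Sigma$ consists of all products $m_1\cdots m_k$ with $m_i\in\{a_i,b_i\}$.
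\end{prop}
\begin{proof}
Divisibility by $p$ is a non-constant affine function $\Sigma\to\bF_2$. Group the primes of $P$ into classes according to the linear part of this function. On the class $i$ the functions coincide up to a constant. So the class determines coprime numbers $a_i<b_i$ such that the corresponding part of any $m\in\Sigma$ is $a_i$ or $b_i$. By putting a prime divisor of $b_i$ into $Q$ we can fix this part to be $b_i$. The linear forms $l_i$ of the classes are distinct and non-zero, and they span the dual of the direction space of $\Sigma$.

Suppose that the $l_i$ are dependent. A minimal dependent subset has at least three members. Remove one of them, extend the rest to a basis consisting of forms $l_i$, and fix all members of this basis except for two belonging to the subset. We obtain a plane $\Sigma_Q$ on which all three non-zero linear forms come from primes. So
$$\Sigma_Q=d\cdot\{c_1c_2c_3,\ c_1c_2'c_3',\ c_1'c_2c_3',\ c_1'c_2'c_3\},$$
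where the $c_i,c_i'$ are pairwise coprime and $c_i\neq c_i'$. Enlarging $Q$ by one prime and using lemma \ref{four}, we get
$$|c_2c_3-c_2'c_3'|=4\ \mbox{ if }c_1>1,\qquad|c_2c_3'-c_2'c_3|=4\ \mbox{ if }c_1'>1,$$
and similarly for the other indices. The sum and the difference of the two expressions are $(c_2-c_2')(c_3+c_3')$ and $(c_2+c_2')(c_3-c_3')$. Neither vanishes, so the two equations cannot both hold. Hence each pair $c_i,c_i'$ contains $1$.

Exchanging $c_i$ with $c_i'$ for two values of $i$ does not change $\Sigma_Q$. So we can assume that all $c_i'=1$ or that all $c_i=1$. In the first case $c_2c_3=5$ with $c_2,c_3>1$. In the second case any two of $c_1',c_2',c_3'$ differ by $4$. Both are impossible.

Thus the $l_i$ are independent and $\Sigma$ is the full product. Fixing all classes except the class $i$ and using lemma \ref{four} gives $b_i-a_i=4$.
\end{proof}

\begin{corr}\label{pos}
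Some Galois conjugate of $\cC$ has positive dimensions.
\end{corr}
\begin{proof}
Since $\gamma_m$ is multiplicative, lemma \ref{orb} expresses $|s_{1X}|$ as a product of $k$ factors. The factor $i$ is $a_i^{-1/2}$ or $b_i^{-1/2}$ if $X$ is singular at a prime of the class $i$. Otherwise it is $(a_i^{-1/2}\pm b_i^{-1/2})/2$. For $Q=\emptyset$ all choices of signs occur. As $b_i<9a_i$, the smallest of the four values is $(a_i^{-1/2}-b_i^{-1/2})/2$. So the minimum of $|s_{1U}|$ is attained only on the $E$-orbit of the unit. By (\ref{min}) and the formula $\sigma_j(s)=h_js$, the character $\FP$ is a Galois conjugate of $\chi_1$.
\end{proof}

\section{Factorisation}\label{fa}

Our assumptions are invariant under Galois conjugation. So we now assume that all $d_X$ are positive.

\begin{prop}\label{fact}
If $k\geq2$, then $\cC$ is a product of two non-trivial modular categories with integral central charges.
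\end{prop}
\begin{proof}
Write $P=\pi\sqcup\pi'$, where $\pi$ and $\pi'$ are non-empty unions of classes. Put $s_\pi=\prod_{p\in\pi}s_p$ and $t_\pi=\prod_{p\in\pi}t_p$, and let $\mathcal B$ be the support of $s_\pi e_1$. Define $s_{\pi'}$ and $\mathcal B'$ in the same way. For $X\in\mathcal B$ and $W\in\mathcal B'$ we claim that
\begin{equation}\label{prod}
s_{XW}=\kappa\,(s_\pi)_{X1}(s_{\pi'})_{1W}.
\end{equation}

Indeed, $s_{XW}=\kappa\sum_U(s_\pi)_{XU}(s_{\pi'})_{UW}$. In a non-zero term $U$ is regular at the primes of $\pi'$, like $X$, and at the primes of $\pi$, like $W$. By lemma \ref{orb}, $e_U=\pm ee'e_1$, where $e$ and $e'$ are products of generators $r_p$ with $p\in\pi$ and $p\in\pi'$ respectively. By (\ref{gal}) the support of $s_\pi e_U$ is $e'\mathcal B$, so $\mathcal B$ meets $e'\mathcal B$.

As in (\ref{comp}), $\mathcal B$ is covered by the supports of the $fw_x$, where $Q\subset\pi$ and $f$ is a product of generators $r_p$ with $p\in\pi\setminus Q$. By lemma \ref{orb}(2), $m(fe')$ is constant on $\Sigma_Q$ for some such $Q$ and $f$. By proposition \ref{sigma}, $m(e')$ is then constant on $\Sigma$, that is, $e'$ fixes the unit object. By symmetry so does $e$. Thus $U=1$, which proves (\ref{prod}). The same argument applies when $X=1$ or $W=1$, since $(s_\pi)_{11}=\prod(\gamma_{a_i}+\gamma_{b_i})/2\neq0$, the product being over the classes in $\pi$, and likewise for $\pi'$.

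From (\ref{prod}) we get $S_{XW}=d_Xd_W$. Since dimensions are positive, the balancing equation $\theta_X\theta_WS_{XW}=\sum_UN_{X^*W}^U\theta_Ud_U$ shows that $X$ and $W$ centralise each other. We also get $d_X=(s_\pi)_{X1}/(s_\pi)_{11}$, and similarly for $d_W$. Therefore
$$\sum_{X\in\mathcal B}d_X^2\cdot\sum_{W\in\mathcal B'}d_W^2=|(s_\pi)_{11}(s_{\pi'})_{11}|^{-2}=D .$$
By M\"uger's formula, $\mathcal B$ and $\mathcal B'$ are exactly the simple objects of a fusion subcategory $\caD$ and of its centraliser. An object common to $\mathcal B$ and $\mathcal B'$ has trivial twist, so its basis vector equals both $\pm ee_1$ and $\pm e'e_1$ with $e,e'$ as above. By proposition \ref{sigma} it is the unit. Hence $\caD$ is modular and $\cC\simeq\caD\boxtimes\caD'$. Both factors are non-trivial, since they contain singular objects.

By (\ref{rel}) the Gauss sum of $\caD$ is $(s_\pi t_\pi s_\pi)_{11}/(s_\pi)_{11}^2=1/(s_\pi)_{11}$. The ratios $\gamma_{a_i}/\gamma_{b_i}$ are real by (\ref{real}), and $\gamma_{a_i}^4>0$. So this Gauss sum is a real multiple of a fourth root of unity, and both central charges are integral.
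\end{proof}

\begin{prop}\label{one}
If $k=1$, then $\cC$ has near-group data.
\end{prop}
\begin{proof}
Here $\Sigma=\{a,b\}$ with $b=a+4$. By lemma \ref{orb} there are two objects $1,Y$ with trivial twist. Every other object is singular at some primes dividing $a$ or at some primes dividing $b$, but not both. Moreover $\dim V_x=2^{|Q|-1}$ for admissible $x$ with $Q\neq\emptyset$.

For $m\in\{a,b\}$ let $V^m$ be spanned by $v_m$ and the objects singular at a prime dividing $m$. Then $V=V^a\oplus V^b$ and $\dim V^m=(m+1)/2$. For $p\in P$ not dividing $m$, proposition \ref{blocks} shows that $V^m$ is the space of $G_p$-invariants. In particular $V^a$ and its orthogonal complement $V^b$ are subrepresentations. Let $q_m$ be a quadratic form on $\bZ/m$ whose $p$-parts have signs $\varepsilon_p$, so that $\tau(q_m)^{-1}=\gamma_m$. Put $\delta_y^+=(\delta_y+\delta_{-y})/\sqrt2$ for $y\neq0$. We will construct a unitary isomorphism $\Phi:\omega_{q_m}^+\to V^m$ which sends $\delta_0$ to $\sqrt2\,v_m$ and each $\delta_y^+$ to a signed basis vector. This is clear for $m=1$, so let $m>1$.

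The group $Z_Q$ permutes the objects of $V_x$ transitively, with stabiliser of order $2$. We show by induction that the stabiliser is generated by $z_Q=\prod_{p\in Q}z_p$. This is obvious for $|Q|=1$. Let $|Q|\geq2$ and $p\in Q$, and let $x'$ be the restriction of $x$ to $Q\setminus p$. Since $\dim V_x=2\dim V_{x'}$, the objects of $V_{x'}$ lie in $p$-blocks of type (P). They are fixed by $z_{Q\setminus p}$, which therefore preserves each pair $\{W,z_pW\}$ of objects of $V_x$. So the generator of the stabiliser is $z_Q$ or $z_{Q\setminus p}$. As this holds for every $p\in Q$, it is $z_Q$.

Now let $Q$ consist of all primes dividing $m$. Then $V_x$ contains exactly once each character of $Z_Q$ that agrees on $z_Q$ with the character of $w_x$. By proposition \ref{blocks}, the irreducible constituents of $V^m$ which meet $V_x$ have the form $\bigotimes_{p\in Q}\omega^\pm_{p,\varepsilon_p}$. Each meets $V_x$ in a line, and the action of $Z_Q$ on this line records the signs. The vector $w_x$ corresponds to all signs being $+$. So every product with an even number of signs $-$ occurs. The sum of these products is $\omega_{q_m}^+$, and by dimension $V^m\simeq\omega_{q_m}^+$.

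Choose an object $X$ of $V_x$ and a generator $y$ of $\bZ/m$ with $q_m(y)=\theta_X$. The components of $e_X$ and of $\delta_y^+$ in the irreducible summands all have squared length $2^{1-|Q|}$. So there is a unitary isomorphism $\Phi$ with $\Phi(\delta_y^+)=e_X$. Applying the $h_j$ we see that $\Phi(\delta_y^+)$ is a signed basis vector for every generator $y$.

Suppose that this holds for some $y$ whose $p$-part is non-zero, and let $y'$ be obtained from $y$ by replacing the $p$-part with $0$. The operator $g_pP_0s_p$ sends $\delta_y^+$ to $\pm\delta_{y'}^+$, or to $\pm\sqrt2\,\delta_0$ if $y'=0$. On $p$-singular objects this operator is given by the transposes of the integer matrices $B_{p,x}$. So for $y'\neq0$ the vector $\Phi(\delta_{y'}^+)$ has integer coordinates and length $1$. By descending induction all $\Phi(\delta_y^+)$ are signed basis vectors, and $\Phi(\delta_0)$ is real. It is a unit vector proportional to $v_m$. Changing the sign of $\Phi$ if necessary, we get $\Phi(\delta_0)=\sqrt2\,v_m$.

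Thus $s$ acts on $V^m$ as the normalised Fourier transform on even functions, multiplied by the sign $\epsilon_m=\kappa\sqrt m/\tau(q_m)$. In particular $s_{11}=(\epsilon_a\alpha+\epsilon_b\beta)/2$. Since $\chi_1=\FP$, this number is the minimum $(\alpha-\beta)/2$ found in corollary \ref{pos}. So $\epsilon_a=1$ and $\epsilon_b=-1$, which is the required relation between the Gauss sums. Positivity of the first row of $s$ determines the remaining signs:
$$e_Y=v_a-v_b,\qquad e_{X_x}=\Phi(\delta_x^+)\in V^a,\qquad e_{W_y}=-\Phi(\delta_y^+)\in V^b .$$
In this basis $s$ is the matrix (\ref{ng}), and the twists are $1,1,q_a(x),q_b(y)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
We have reduced to a category with positive dimensions and without pointed modular subcategories. If $k=0$ then $s$ is scalar and $\cC$ is trivial. The case $k=1$ is proposition \ref{one}. For $k\geq2$ the factors given by proposition \ref{fact} satisfy the same assumptions, and we use induction on the rank. Finally, the integer $\dim\cP\cdot\prod_ia_i(a_i+4)$ is $D$ times a unit, so it is square-free.
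\end{proof}

\section{Full centres}\label{fc}

Recall from \cite{da} that the {\em full centre} $Z(A)$ of an algebra $A$ in a monoidal category $\cA$ is a commutative algebra in the monoidal centre $\cZ(\cA)$. If $\cA$ is a spherical fusion category, $Z(1)$ is the image of the unit under the right adjoint of the forgetful functor. It is a connected \'etale algebra \cite{dmno}, and its class is fixed by the modular representation of $\cZ(\cA)$ with $t=\theta$ \cite{ns,kr}.

A {\em near-group category of type $\bZ/a+a$} is a fusion category $\cN$ with group of invertible objects $\bZ/a$ and one more simple object $\varrho$, such that $\varrho\otimes\varrho\simeq a\varrho\oplus\bigoplus_{g}g$. Such a category is Galois conjugate to a pseudo-unitary one, so it is spherical. For odd $a$ we have
\begin{equation}\label{split}
\cZ(\cN)\simeq\cZ(\cN)_{pt}\boxtimes\cZ(\cN)_{ad},
\end{equation}
where the pointed part has dimension $a$ and the second factor is its centraliser (see \cite{swy} for these facts).

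\begin{theo}\label{cent}
For a square-free modular category $\cC$ the following are equivalent.
\begin{enumerate}
\item There are a pointed modular category $\cP$ and a spherical fusion category $\cA$ with $\cC\boxtimes\cP\simeq\cZ(\cA)$ as ribbon categories.
\item $\cC$ is a product of a pointed category and of categories $\cZ(\cN_i)_{ad}$, where $\cN_i$ is a near-group category of type $\bZ/a_i+a_i$ with $a_i$ odd.
\end{enumerate}
\end{theo}
\begin{proof}
The second condition implies the first by (\ref{split}), since the product of a modular category with its reverse is its monoidal centre.

Assume the first condition. Then the central charge of $\cC$ is integral, so theorem \ref{main} applies. Fix a factor $\cC_i$, of degree $a$, and put $u=u_a$. By (\ref{ng}) the character $\chi_Y$ of $\cC_i$ is the non-trivial Galois conjugate of the dimension character. There is a Galois automorphism which moves $\sqrt{a(a+4)}$ and fixes the dimensions in all other factors. The corresponding signed permutation for $\cZ(\cA)$ takes the unit to $Y\in\cC_i$ and fixes the class of $Z(1)$. So $Y$ occurs in $Z(1)$ exactly once.

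All summands of $Z(1)$ have trivial twist. Hence the largest subobject of $Z(1)$ lying in $\cC_i$ is $A=1\oplus Y$. Being the intersection of a connected \'etale algebra with a fusion subcategory, $A$ is connected \'etale \cite{dno}.

Let $\cN$ be the fusion category of $A$-modules in $\cC_i$, and let $\caD\subset\cN$ be the category of local modules. By \cite{dmno}, $\caD$ is non-degenerate, $\cZ(\cN)\simeq\cC_i\boxtimes\caD^{rev}$, and
$$\FP\cN=\frac{a(a+4)u}{1+u}=a+au,\qquad\FP\caD=\frac{a(a+4)u}{(1+u)^2}=a .$$
A fusion category of odd integer Frobenius--Perron dimension is integral, and in $\caD$ the squares of the dimensions of simple objects divide $a$ \cite{egno}. So $\caD$ is pointed, with group $\bZ/a$.

For $W=W_y$ the Verlinde formula and (\ref{ng}) give
$$N_{YW}^W=\beta^2(u+u^{-1})-(1-2\beta^2)=0 .$$
Hence the free module $\varrho=W\otimes A$ is simple. Its Frobenius--Perron dimension is $u-1$, and $(u-1)^2=au$. Comparing with $\FP\cN$ we see that $\varrho$ is the only simple object outside $\caD$. Since $(u-1)^2=a+a(u-1)$, the category $\cN$ is near-group of type $\bZ/a+a$.

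The category $\cC_i$ has no non-trivial invertible objects. So it is the centraliser of the pointed part of $\cZ(\cN)$, and its ribbon structure is unique.
\end{proof}

\section{Examples}\label{ex}

Near-group data of degree $1$ are the modular data of the monoidal centre of the Fibonacci category. Degree $3$ is realised by $G_2$ at level $3$. The next square-free case is $a=7$, of rank $10$ and with twists of order dividing $77$. There are infinitely many $a$ with $a(a+4)$ square-free, and all of them occur.

\begin{prop}
If $a(a+4)$ is square-free, there is a modular category with near-group data of degree $a$.
\end{prop}
\begin{proof}
The number $a$ is odd. By \cite[Corollary 6]{rw} there is a near-group category $\cN$ of type $\bZ/a+a$, which we can take to be pseudo-unitary. By (\ref{split}), $\cZ(\cN)_{ad}$ has dimension $a(a+4)u_a$, integral central charge and no non-trivial invertible objects. Apply theorem \ref{main}. A product of $k$ units $u_{a_i}$ as in that theorem has degree $2^k$, so $k=1$. Comparing norms gives $a_1=a$.
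\end{proof}

For the categories of \cite{rw} the $S$-matrix of the centre is computed directly in \cite{grw}. Together with theorem \ref{main} the proposition gives the following.

\begin{corr}
The global dimensions of square-free modular categories with integral central charge are exactly the Galois conjugates of the numbers
$$m\prod_{i=1}^ka_i(a_i+4)\,u_{a_i},$$
where $m\prod_ia_i(a_i+4)$ is square-free. The corresponding category has rank $m\prod_i(a_i+3)$ and is Galois conjugate to a pseudo-unitary one.
\end{corr}

\begin{rem}
Both assumptions of theorem \ref{main} are needed. The category $SO(5)$ at level $2$ has integral central charge and dimension $20$, and is not pointed. Without the condition on the central charge there are further square-free examples, such as the even parts of $SU(2)$ at level $N-2$ for odd square-free $N\geq5$. The exotic modular data of rank $11$ and central charge $32/5$ from \cite{nrw} also have square-free dimension. In these examples the unit is singular at some prime, and the arguments of sections \ref{bl}--\ref{un} do not apply to it. The classification in that case remains open.
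\end{rem}

\end{document}
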